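\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\bz}{\bar z}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{asu}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Jacobi fields for Willmore spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

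\begin{document}

\begin{abstract}
We study the Jacobi fields of all Willmore spheres and Willmore projective planes in $S^3$ and $S^4$. We prove that every Jacobi field is integrable, so that the Willmore functional is Morse--Bott and its critical set is smooth. For a surface of energy $4\pi E$ the nullity is $2E+6$ in $S^3$, the round sphere excepted. In $S^4$ it is $8E$ if the surface is superconformal and $4E+8$ otherwise. The restriction on the dimension is sharp: for every $m\geq5$ there is a Willmore sphere in $S^m$ with a non-integrable Jacobi field.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper determines the kernel of the second variation of the Willmore functional
\begin{equation}\label{eq:W}
\mc{W}(\Psi)=\int_\Sigma\big(1+|H|^2\big)\,d\mu,\qquad \Psi:\Sigma\to S^m,
\end{equation}
at every critical immersion of the sphere or of the projective plane in $S^3$ and $S^4$, and deduces the local structure of the set of these immersions.

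The critical points of \eqref{eq:W} with $\Sigma=S^2$, known as Willmore spheres, are algebraic objects. Bryant \cite{br84} showed that in $S^3$ each of them is the conformal compactification of a minimal surface in $\bb{R}^3$ with $n$ embedded planar ends, and has energy $4\pi n$. By the work of Ejiri, Musso and Montiel \cite{ej88,mu90,mo00}, in $S^4$ one finds the analogous minimal surfaces and just one further class, the superconformal spheres, which are the twistor projections of rational curves in $\bb{CP}^3$. A third class appears in $S^5$ \cite{mww17}.

These theorems turn the Willmore equation into a system of algebraic equations, but they do not say whether the solution set is smooth. Bryant \cite{br88} and Kusner and Schmitt \cite{ks95} described it for a small number of ends, and examples with many ends are constructed in \cite{ku87,px00}. As for the second variation, Weiner \cite{we78} treated surfaces which are minimal in $S^3$, in particular the round sphere. The Morse index of the other Willmore spheres in $S^3$ was studied by Michelat \cite{mi20} and by Hirsch and M\"ader-Baumdicker \cite{hm}, and it was shown to be $n-3$ by Hirsch, Kusner and M\"ader-Baumdicker \cite{hkm}.

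Morse theory, perturbation arguments and the study of convergence rates all require the kernel of the second variation as well as its index. Its elements are called Jacobi fields, and the basic question is the following:

\emph{Is every Jacobi field along a Willmore sphere the velocity of a family of Willmore spheres?}

When the answer is positive we call the sphere nondegenerate. To our knowledge, the answer and the general value of the nullity were not known, even in $S^3$. An algebraic classification does not decide the matter: Lemaire and Wood \cite{lw} found non-integrable Jacobi fields along harmonic spheres in $S^3$ and $S^4$, although in $S^3$ these maps form a smooth manifold. For recent results on the nullity of minimal spheres see \cite{bm26,ch26}.

We answer the question by proving the following statements, in which $E=\mc{W}/4\pi$.
\begin{enumerate}
\item[Statement 1] Every Willmore sphere or projective plane in $S^3$ is nondegenerate. Its nullity is $2E+6$, except for the round sphere, whose nullity is $4$.
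\item[Statement 2] Every Willmore sphere or projective plane in $S^4$ is nondegenerate. Its nullity is $8E$ if it is superconformal, and $4E+8$ if it is not.
\item[Statement 3] For every $m\geq5$ there is a degenerate Willmore sphere in $S^m$, with $E=3$.
\end{enumerate}
Thus the Willmore functional on immersions $S^2\to S^m$, $m\geq3$, is Morse--Bott if and only if $m\leq4$.

\begin{remark}
The reduction of the second variation of $\mc{W}$ to the Jacobi operator of a minimal surface is the starting point of \cite{mi20,hm}. The main step here is Proposition \ref{prop:key}. It uses the branched minimal surface which Montiel and Ros \cite{mr91} and Ejiri and Kotani \cite{ek93} attach to a Jacobi field in $\bb{R}^3$; the vanishing of a cubic differential makes this construction available in $\bb{R}^4$. Counting Jacobi fields by Green's formula at the ends, as in Proposition \ref{prop:green}, is a known device, see P\'erez and Ros \cite{pr96}.
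\end{remark}

\begin{remark}
All surfaces are immersed, without branch points. For $m\geq5$ we show that the non-superconformal spheres of $S^4$ remain nondegenerate in $S^m$, but we do not classify the degenerate spheres.
\end{remark}

\subsection*{Organization of the paper}
There are three parts.
\begin{enumerate}
\item Background on Willmore immersions and on planar ends; Sections \ref{sec:willmore}, \ref{sec:ends}.
\item The spheres which come from minimal surfaces. We bound the nullity from above in Section \ref{sec:bounded}, and attain the bound with actual deformations in Section \ref{sec:system}.
\item The superconformal spheres and the projective planes, which complete the proof of Statements 1 and 2, and the example of Statement 3; Sections \ref{sec:twistor}, \ref{sec:rp2}, \ref{sec:higher}.
\end{enumerate}

\section{Willmore immersions}\label{sec:willmore}

In this section we fix the terminology and state the classification results on which we rely. Throughout, $x\cdot y$ is the complex bilinear extension of the Euclidean product, and $\perp$ is the projection onto the normal bundle.

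\subsection{Jacobi fields}
Let $\mathrm{II}$ be the second fundamental form of a surface in $S^m$ or $\bb{R}^m$, let $\mathrm{II}^\circ$ be its trace-free part, and put $H=\frac12\operatorname{tr}\mathrm{II}$. The surface is Willmore if
\begin{equation}\label{eq:EL}
\Delta^\perp H+\sum_{i,j}(H\cdot \mathrm{II}^\circ_{ij})\,\mathrm{II}^\circ_{ij}=0,
\end{equation}
see \cite{we78}. This equation is locally conformally covariant. At a solution, its linearization on normal fields is a self-adjoint elliptic operator of order four, proportional to the Hessian of $\mc{W}$.

\begin{definition}
Let $\Psi$ be a Willmore immersion of a closed surface. We denote by $\Jac(\Psi)$ the kernel of the linearization of \eqref{eq:EL}, and by $\nul(\Psi)$ its dimension. An element of $\Jac(\Psi)$ is \emph{integrable} if it is the normal velocity of a smooth curve of Willmore immersions through $\Psi$. We say that $\Psi$ is \emph{nondegenerate} if the small normal fields $v\in C^{4,\alpha}$ whose graph $\Psi_v=(\Psi+v)/|\Psi+v|$ is Willmore form a real analytic manifold of dimension $\nul(\Psi)$.
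\end{definition}

The next lemma is standard, cf.\ \cite{as88}.

\begin{lemma}\label{lem:LS}
\begin{enumerate}[(i)]
\item $\Psi$ is nondegenerate if and only if all its Jacobi fields are integrable.
\item If $\Psi$ is nondegenerate, all nearby Willmore immersions have the same nullity as $\Psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mc{F}(v)$ be the left hand side of \eqref{eq:EL} for $\Psi_v$, projected onto the normal bundle of $\Psi$. This is an analytic map $C^{4,\alpha}\to C^{0,\alpha}$ near $0$. If $P$ is the $L^2$ projection onto $\Jac(\Psi)$, the implicit function theorem shows that $\mc{Y}=\{(1-P)\mc{F}=0\}$ is an analytic manifold with $T_0\mc{Y}=\Jac(\Psi)$. The Willmore graphs are the zeros of $f=P\mc{F}|_{\mc{Y}}$, so $\Psi$ is nondegenerate exactly when $f\equiv0$.

(i) If $f\equiv0$, every Jacobi field is tangent to a curve in $\mc{Y}$, which is smooth by elliptic regularity. If $f\not\equiv0$, the first non-zero homogeneous term of its Taylor series vanishes on each integrable field, hence some field is not integrable.

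(ii) If $f\equiv0$ and $v\in\mc{Y}$, then $T_v\mc{Y}\subset\ker d\mc{F}_v\subset\ker(1-P)d\mc{F}_v=T_v\mc{Y}$, and $\dim\ker d\mc{F}_v=\nul(\Psi_v)$.
\end{proof}

\begin{example}\label{ex:minimal}
Let $\Psi$ be minimal in an equator of $S^m$, with pole $e$. The variation $fe$ changes $H$ by $\frac12(\Delta+2)f\,e$, so it is a Jacobi field if and only if $\Delta(\Delta+2)f=0$. For the round sphere in $S^3$ there are four independent solutions, and they are the velocities of the family of all round spheres. Hence the round sphere is nondegenerate.
\end{example}

\subsection{The classification of Willmore spheres}
We parametrize spheres conformally by $\bb{P}^1$. Let $A\,dz^2=\mathrm{II}(\partial_z,\partial_z)dz^2$. In dimension four the complexified normal bundle is the sum of two isotropic lines, and accordingly $A=A_++A_-$. The two components are exchanged when the ambient orientation is reversed. A surface is \emph{superconformal} if one of them vanishes identically. This condition is conformally invariant.

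\begin{theorem}[\cite{br84,ej88,mu90,mo00}]\label{thm:class}
Let $\Psi$ be a Willmore sphere in $S^3$, or a Willmore sphere in $S^4$ which is not superconformal. Then a suitable stereographic projection of $\Psi$ is a minimal immersion $X$ of $\bb{P}^1\setminus\{p_1,\dots,p_n\}$ in $\bb{R}^3$, respectively $\bb{R}^4$, such that $\partial X$ has a double pole with zero residue at each $p_j$. Moreover $\mc{W}(\Psi)=4\pi n$.
\end{theorem}

\section{Minimal surfaces with planar ends}\label{sec:ends}

In this section we express the Jacobi fields of $\Psi$ in terms of $X$. We choose the coordinate so that $\infty$ is not an end, and we consider a minimal immersion in $\bb{R}^m$, $m\geq 3$, of the form
\begin{equation}\label{eq:X}
X=\Re\Phi+x_0,\qquad \Phi(z)=\sum_{j=1}^n\frac{a_j}{z-p_j},\qquad \Phi'\cdot\Phi'=0,
\end{equation}
with $a_j\in\bb{C}^m\setminus\{0\}$. In particular $a_j\cdot a_j=0$. We take $x_0\in\bb{R}^m$ so that $X$ avoids the origin, and we identify $\Psi$ with $\iota\circ X$, where $\iota(x)=x/|x|^2$.

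\subsection{The Jacobi operator of the area}
Let $N$ be the normal bundle of $X$, with connection $\nabla$. In a local holomorphic coordinate put $\gamma=X_z\cdot X_{\bz}$. For a section $w$ of $N$ we have
\begin{equation}\label{eq:structure}
X_{zz}=\frac{\gamma_z}{\gamma}X_z+A,\qquad X_{z\bz}=0,\qquad w_z=\nabla_zw-\frac{w\cdot A}{\gamma}X_{\bz},\qquad \nabla_{\bz}A=0.
\end{equation}
The normal variation $w$ changes $H$ by $\frac12Lw$, where $Lw=\Delta^\perp w+\sum(w\cdot\mathrm{II}_{ij})\mathrm{II}_{ij}$. The normal part of $w_{z\bz}=w_{\bz z}$ reads
$$\nabla_{\bz}\nabla_zw-\gamma^{-1}(w\cdot A)\bar A=\nabla_z\nabla_{\bz}w-\gamma^{-1}(w\cdot\bar A)A,$$
and therefore
\begin{equation}\label{eq:L}
Lw=\frac2\gamma\Big(\nabla_{\bz}\nabla_zw+\frac{w\cdot\bar A}{\gamma}A\Big).
\end{equation}
Since $H=0$, the linearization of \eqref{eq:EL} at $X$ is $\frac12L^2$.

\subsection{Local theory at an end}
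Fix an end, and write $t=z-p_j$, $a=a_j$, and $\Phi=a/t+h(t)$ with $h$ holomorphic. The tangent plane is spanned by the real and imaginary parts of the holomorphic vector
$$t^2X_t=-\tfrac12a+\tfrac12t^2h'(t).$$
Hence $N$ and $\nabla$ extend smoothly to $\bb{P}^1$. The same formula, together with $A=t^{-2}\big((t^2X_t)_t\big)^\perp$, gives
\begin{equation}\label{eq:end}
\gamma=|t|^{-4}\gamma_0,\qquad A=t^{-1}A_0,
\end{equation}
where $\gamma_0$ is smooth and positive, $d\gamma_0(0)=0$, and $A_0$ is smooth with $\nabla_{\bar t}A_0=0$. In particular $\gamma L$ extends across the end as an elliptic operator with smooth coefficients.

\begin{definition}
A smooth section $u$ of $N$ over $\bb{P}^1\setminus\{p_1,\dots,p_n\}$ is \emph{admissible} if $|t|^2u$ extends smoothly across each end.
\end{definition}

\begin{lemma}\label{lem:admissible}
The map $\Psi=\iota\circ X$ extends to an immersion of $\bb{P}^1$, and $d\iota$ identifies $\Jac(\Psi)$ with the space of admissible solutions of $L^2u=0$.
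\end{lemma}
\begin{proof}
Since $a\cdot a=0$, the functions
\begin{equation}\label{eq:rho}
|t|^2X,\qquad \rho=|t|^2|X|^2=\tfrac12|a|^2+2\Re(a\bar t)\cdot(\Re h+x_0)+|t|^2|\Re h+x_0|^2
\end{equation}
are smooth. So $\Psi=|t|^2X/\rho$ is smooth, and its differential at $t=0$ is the injective map $\Re(a\,d\bar t)/\rho(0)$. The section $X^\perp=(\Re(h+th')+x_0)^\perp$ is smooth too, because $\Re(t\Phi')$ is tangent. For $u$ normal,
$$d\iota(u)=\frac{|t|^2}{\rho}\big(u-2(u\cdot X^\perp)\Psi\big).$$
The map $u\mapsto u-2(u\cdot X^\perp)\Psi$ is smooth across the end. It is an isometry of $N$ onto the normal bundle of $\Psi$ for $t\neq0$, hence also for $t=0$. Thus admissible sections correspond to smooth normal fields along $\Psi$. The two linearized equations correspond away from the ends by conformal covariance, and the one for $\Psi$ then holds everywhere by continuity.
\end{proof}

\begin{lemma}\label{lem:Lu}
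Let $u$ be admissible, and write $u=|t|^{-2}s$ near an end. Then $w=Lu$ extends smoothly to $\bb{P}^1$, and at this end $w=2s/\gamma_0$ and $\nabla w=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:L} and \eqref{eq:end},
$$w=\frac2{\gamma_0}\Big(s-t\nabla_ts-\bar t\nabla_{\bar t}s+|t|^2\nabla_{\bar t}\nabla_ts+|t|^4\frac{s\cdot\bar A_0}{\gamma_0}A_0\Big).$$
The bracket has zero covariant derivative at $t=0$, and $d\gamma_0(0)=0$.
\end{proof}

\section{Bounded Jacobi fields}\label{sec:bounded}

In this section we bound the nullity from above. We introduce three real vector spaces:
\begin{align*}
\mc{V}&=\{u\text{ admissible}: Lu=0\},\\
\mc{B}&=\{w\text{ smooth on }\bb{P}^1: Lw=0\},\\
\mc{B}_0&=\{w\in\mc{B}:\nabla w(p_j)=0\text{ for all }j\}.
\end{align*}
The space $\mc{B}$ is finite dimensional by ellipticity. Lemmas \ref{lem:admissible} and \ref{lem:Lu} give an exact sequence
\begin{equation}\label{eq:sequence}
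0\longrightarrow\mc{V}\longrightarrow\Jac(\Psi)\overset{L}{\longrightarrow}\mc{B}_0.
\end{equation}
Here and in the next section we make the following hypothesis.

\begin{asu}\label{asu}
The surface \eqref{eq:X} lies in an affine subspace of $\bb{R}^m$ of dimension at most four, and $A\cdot A\not\equiv0$.
\end{asu}

In $\bb{R}^3$ the second condition excludes only the plane. In $\bb{R}^4$ we have $A\cdot A=2A_+\cdot A_-$ with $A_\pm$ holomorphic, so it excludes only the superconformal surfaces.

We regard $A\,dz^2$ as a meromorphic section for the holomorphic structure $\nabla_{\bz}$ on $N\otimes\bb{C}$. For $q\in\bb{P}^1$, let $b_q\geq0$ be the order of $A$ at $q$ if $q$ is not an end, and the order of $A_0$ if $q$ is an end.

\begin{lemma}\label{lem:umbilics}
We have $\sum_qb_q\leq n-4$. In particular $n\geq4$.
\end{lemma}
\begin{proof}
The non-zero meromorphic differential $(A\cdot A)dz^4$ has degree $-8$. Its order is at least $2b_q-2$ at an end and at least $2b_q$ elsewhere.
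\end{proof}

\begin{proposition}\label{prop:key}
Every $w\in\mc{B}_0$ is of the form $c^\perp$ with $c\in\bb{R}^m$ constant. In particular $\dim\mc{B}_0\leq m$.
\end{proposition}
\begin{proof}
If $m>4$, the components of $w$ orthogonal to a four-dimensional subspace containing $X$ are harmonic functions on $\bb{P}^1$, hence constants. So we may assume $m\leq4$.

We first show that $\nabla_zw$ is proportional to $A$. This is clear for $m=3$. For $m=4$ the parallel area form of $N$ turns $(\nabla_zw\wedge A)\,dz^3$ into a scalar cubic differential. It is holomorphic away from the ends, because $\nabla_{\bz}A=0$ and, by \eqref{eq:L}, $\nabla_{\bz}\nabla_zw$ is a multiple of $A$. It is bounded at the ends, where $\nabla w=O(|t|)$ and $A=O(|t|^{-1})$. Being holomorphic on $\bb{P}^1$, it vanishes.

Outside the ends and the zeros of $A$ we can therefore write $\nabla_zw=\xi A$, for a smooth complex vector field $\xi\partial_z$. The equation $Lw=0$ becomes
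\begin{equation}\label{eq:xi}
\xi_{\bz}=-\gamma^{-1}\,w\cdot\bar A.
\end{equation}
Consider the $\bb{R}^m$-valued map
$$Y=w-\xi X_z-\bar\xi X_{\bz}.$$
We differentiate it using \eqref{eq:structure}. The normal component of $Y_z$ is $\nabla_zw-\xi A=0$, and the component along $X_{\bz}$ vanishes by the conjugate of \eqref{eq:xi}. Hence
$$Y_z=\phi\,X_z$$
for a function $\phi$. The vector $Y_{z\bz}=\phi_{\bz}X_z$ is real, while $X_z$ and $X_{\bz}$ are independent. So $\phi$ is holomorphic and $Y$ is harmonic.

We now estimate $\phi$ at the excluded points, in a centred coordinate $t$. Let $q$ be a zero of $A$ which is not an end, and put $b=b_q\geq1$. Then $\xi$ and $Y$ are $O(|t|^{-b})$, so that $Y_t=O(|t|^{-b-1})$ and
$$\ord_q\phi\geq-b-1\geq-2b.$$
Let $q$ be an end, and put $b=b_q\geq0$. Since $\nabla w=O(|t|)$ and $A$ has order $b-1$, we have $\xi=O(|t|^{2-b})$, and again $Y=O(|t|^{-b})$. Recall that $X_t$ has a double pole. If $b=0$, then $Y$ extends harmonically and $\ord_q\phi\geq2$. If $b\geq1$, then $\ord_q\phi\geq1-b$. In both cases
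$$\ord_q\phi\geq2-2b.$$
Thus $\phi$ is meromorphic on $\bb{P}^1$. If it were not zero, Lemma \ref{lem:umbilics} would give
$$0=\sum_q\ord_q\phi\geq2n-2\sum_qb_q\geq8.$$
Hence $\phi=0$, the map $Y$ is a constant $c$, and $w=c^\perp$.
\end{proof}

\begin{proposition}\label{prop:green}
We have $\dim\mc{V}\leq2(m-2)n+m$.
\end{proposition}
\begin{proof}
Near each end we trivialize $N$ by an orthonormal frame which is parallel along the rays $t=re^{i\theta}$. Let $u=|t|^{-2}s\in\mc{V}$. By Lemma \ref{lem:Lu}, $s(0)=0$, so that
$$u=r^{-1}\big(\alpha_je^{i\theta}+\bar\alpha_je^{-i\theta}\big)+u_0,\qquad\alpha_j=\nabla_ts(0).$$
The quadratic Taylor term of $s$ contributes to $u_0$ a function of $\theta$ alone, hence both $u_0$ and $\partial_ru_0$ are bounded. For $w\in\mc{B}$ we have
$$w=w(p_j)+r\big(\beta_je^{i\theta}+\bar\beta_je^{-i\theta}\big)+O(r^2),\qquad\beta_j=\nabla_tw(p_j).$$
It follows that
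$$\lim_{r\to0}\int_0^{2\pi}(u\cdot\partial_rw-w\cdot\partial_ru)\,r\,d\theta=8\pi\Re(\alpha_j\cdot\bar\beta_j).$$
Since $Lu=Lw=0$, Green's formula yields $\sum_j\Re(\alpha_j\cdot\bar\beta_j)=0$.

The linear maps $\alpha:u\mapsto(\alpha_j)$ on $\mc{V}$ and $\beta:w\mapsto(\beta_j)$ on $\mc{B}$ thus have orthogonal images in $\bigoplus_jN_{p_j}\otimes\bb{C}$, a Euclidean space of real dimension $2(m-2)n$. The kernel of $\beta$ is $\mc{B}_0$. The kernel of $\alpha$ is $\mc{B}$, because an isolated singularity of a bounded solution of $\gamma Lu=0$ is removable. Therefore
$$\dim\mc{V}\leq\dim\mc{B}+2(m-2)n-(\dim\mc{B}-\dim\mc{B}_0),$$
and we conclude by Proposition \ref{prop:key}.
\end{proof}

\section{The algebraic system for the ends}\label{sec:system}

We now let the poles $p_j$ and the residues $a_j$ vary, and show that the resulting deformations exhaust $\mc{V}$. For arbitrary $a_j\in\bb{C}^m$ and distinct $p_j\in\bb{C}$, the function $\Phi'\cdot\Phi'$ is $O(z^{-4})$ at infinity and has the partial fraction decomposition
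\begin{equation}\label{eq:partial}
\Phi'\cdot\Phi'=\sum_{j=1}^n\Big(\frac{F_j}{(z-p_j)^4}+\frac{2G_j}{(z-p_j)^2}-\frac{4R_j}{z-p_j}\Big),
\end{equation}
where
$$F_j=a_j\cdot a_j,\qquad G_j=\sum_{k\neq j}\frac{a_j\cdot a_k}{(p_j-p_k)^2},\qquad R_j=\sum_{k\neq j}\frac{a_j\cdot a_k}{(p_j-p_k)^3}.$$
A rational function which is $O(z^{-4})$ and has at most three poles, all simple, is zero. Hence $\Phi'\cdot\Phi'=0$ is equivalent to the system
\begin{equation}\label{eq:system}
F_j=G_j=0\quad(1\leq j\leq n),\qquad R_j=0\quad(4\leq j\leq n),
\end{equation}
of $3n-3$ equations in $(m+1)n$ complex unknowns. Let $T$ be the kernel of its linearization at the given solution, and for $(\dot a,\dot p)\in T$ put
$$\dot\Phi=\sum_j\Big(\frac{\dot a_j}{z-p_j}+\frac{\dot p_j\,a_j}{(z-p_j)^2}\Big).$$

\begin{proposition}\label{prop:smooth}
Under Assumption \ref{asu}, the equations \eqref{eq:system} have independent differentials, so that locally they define a complex manifold of dimension $(m-2)n+3$. Moreover, the map
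$$\Lambda:T\oplus\bb{R}^m\to\mc{V},\qquad(\dot a,\dot p,c)\mapsto(\Re\dot\Phi+c)^\perp$$
is onto, its kernel is the space of holomorphic vector fields on $\bb{P}^1$, and $\dim\mc{V}=2(m-2)n+m$.
\end{proposition}
\begin{proof}
We first check that $\Lambda$ takes values in $\mc{V}$. Differentiating \eqref{eq:partial} at a solution, we see that $\Phi'\cdot\dot\Phi'$ has at most three poles, all simple. It is $O(z^{-4})$, so it vanishes. With $Z=\Re\dot\Phi+c$, the map $X+\e Z$ is then harmonic, and conformal to first order in $\e$. Hence $L(Z^\perp)=0$. The function $\dot\Phi+\dot p_j\Phi'$ has at most a simple pole at $p_j$, and $\Re(\dot p_j\Phi')$ is tangent. So $Z^\perp$ is admissible.

Suppose that $Z^\perp=0$, and write $Z=\eta X_z+\bar\eta X_{\bz}$. The identity $Z_z\cdot X_z=0$ says that $\eta\partial_z$ is holomorphic. Since $Z=O(|t|^{-2})$, this vector field is bounded at the ends, and it extends to $\bb{P}^1$. It determines $Z$, hence $(\dot a,\dot p,c)$. Thus $\ker\Lambda$ embeds in the space of holomorphic vector fields on $\bb{P}^1$, of real dimension $6$.

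Counting equations gives $\dim_{\bb{C}}T\geq(m-2)n+3$. By Proposition \ref{prop:green},
$$2(m-2)n+m\leq2\dim_{\bb{C}}T+m-6\leq\operatorname{rank}\Lambda\leq\dim\mc{V}\leq2(m-2)n+m.$$
Equality holds throughout, which proves all the assertions.
\end{proof}

\begin{theorem}\label{thm:minimal}
Under Assumption \ref{asu}, the Willmore sphere $\Psi$ is nondegenerate in $S^m$, and
$$\nul(\Psi)=2(m-2)n+2m.$$
\end{theorem}
\begin{proof}
Let $(a,p)$ vary in the manifold of Proposition \ref{prop:smooth}, and let $x_0$ vary in $\bb{R}^m$. By \eqref{eq:rho}, the maps $\iota\circ X$ form a smooth family of immersions of $\bb{P}^1$. They are Willmore away from the ends, hence everywhere. Since $\Lambda$ is onto, their normal velocities fill $\mc{V}$.

We enlarge the family by translating its members. Translation by $c$ corresponds under $\iota$ to the conformal vector field $|x|^2c-2(c\cdot x)x$. To first order, its flow multiplies the metric by $e^{2\e\sigma}$ with $\sigma=-2c\cdot x$, so it changes the mean curvature of $X$ by $-(\operatorname{grad}\sigma)^\perp=2c^\perp$. The associated Jacobi field $u_c$ therefore satisfies
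$$Lu_c=4c^\perp.$$
The map $c\mapsto c^\perp$ is injective: if $c=\eta X_z+\bar\eta X_{\bz}$, the normal part of $c_z=0$ is $\eta A=0$, whence $c=0$. From \eqref{eq:sequence} and Proposition \ref{prop:key} we obtain
\begin{equation}\label{eq:splitting}
\Jac(\Psi)=\mc{V}\oplus\{u_c:c\in\bb{R}^m\}.
\end{equation}
This gives the nullity, and shows that every Jacobi field is a normal velocity of the enlarged family. Lemma \ref{lem:LS}(i) completes the proof.
\end{proof}

Theorem \ref{thm:class} now has the following consequence.

\begin{corollary}\label{cor:spheres}
A non-round Willmore sphere in $S^3$ is nondegenerate, with nullity $2E+6$. A non-superconformal Willmore sphere in $S^4$ is nondegenerate, with nullity $4E+8$.
\end{corollary}

\section{The superconformal case}\label{sec:twistor}

Superconformal spheres are not covered by Assumption \ref{asu}. We treat them by using the fact that they minimize the energy in their regular homotopy class.

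Let $\pi:\bb{CP}^3\to S^4$ be the twistor fibration. A conformal immersion $\Psi:\bb{P}^1\to S^4$ has a twistor lift $\widetilde\Psi:\bb{P}^1\to\bb{CP}^3$, which assigns to a point the rotation by a right angle in the oriented tangent and normal planes. We use three classical facts \cite{wi79,fr84,es85}, in which $C_1,C_2$ are positive universal constants and the labelling of $A_\pm$ is adapted to the orientation.
\begin{enumerate}[(T1)]
\item Pointwise, $|\bar\partial\widetilde\Psi|=C_1|A_+|$, with norms taken in the induced metric.
\item The difference $\mc{W}(\Psi)-C_2\int|A_+|^2d\mu$ depends only on the Euler number of the normal bundle.
\item If $F:\bb{P}^1\to\bb{CP}^3$ is holomorphic of degree $d$ and $\pi\circ F$ is an immersion, then $\pi\circ F$ is conformal, its twistor lift is $F$, and its energy is $4\pi d$.
\end{enumerate}
In particular the immersions in (T3) are Willmore. Up to a reflection of $S^4$, they are exactly the superconformal spheres.

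\begin{theorem}\label{thm:twistor}
A superconformal sphere $\Psi$ of energy $4\pi d$ is nondegenerate in $S^4$, and $\nul(\Psi)=8d$.
\end{theorem}
\begin{proof}
We may assume that $F=\widetilde\Psi$ is holomorphic. The holomorphic maps $\bb{P}^1\to\bb{CP}^3$ of degree $d$ form an open subset of $\bb{CP}^{4d+3}$, whose tangent space at $F$ is $\mc{H}=H^0(F^*T\bb{CP}^3)$. By (T3), the map $\zeta\mapsto(d\pi\,\zeta)^\perp$ sends $\mc{H}$ to integrable Jacobi fields.

We claim that it is onto $\Jac(\Psi)$. Let $v$ be a Jacobi field and let $\Psi_\e$ be a variation with normal velocity $v$. By the smooth dependence of the uniformization on parameters \cite{ab60}, we may reparametrize so that each $\Psi_\e$ is conformal. Since $A_+=0$ for $\e=0$, (T2) gives
$$0=\frac{d^2}{d\e^2}\Big|_{\e=0}\mc{W}(\Psi_\e)=2C_2\int\big|\partial_\e A_+|_{\e=0}\big|^2d\mu.$$
By (T1), $\bar\partial\widetilde\Psi_\e=O(\e^2)$. Hence $\zeta=\partial_\e\widetilde\Psi_\e|_{\e=0}$ belongs to $\mc{H}$, and $(d\pi\,\zeta)^\perp=v$. This proves the claim, and nondegeneracy follows from Lemma \ref{lem:LS}(i).

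Finally, let $\zeta\in\mc{H}$ and suppose that $d\pi\,\zeta=d\Psi(\eta)$ for a vector field $\eta$. By (T3) this is the velocity of a family of conformal immersions, so $\eta$ is a conformal vector field. The lift is a function of the first jet of the immersion, hence $\zeta=dF(\eta)$. The kernel of our map therefore has real dimension $6$, and $\nul(\Psi)=2(4d+3)-6$.
\end{proof}

\section{The projective plane}\label{sec:rp2}

A Willmore projective plane is the quotient of a Willmore sphere $\Psi$ such that $\Psi\circ\tau=\Psi$, where $\tau$ is an antiholomorphic involution of $\bb{P}^1$ without fixed points. We call it superconformal if $\Psi$ is. The sphere $\Psi$ is not round, and it has twice the energy of the quotient.

\begin{theorem}\label{thm:rp2}
Every Willmore projective plane in $S^3$ or $S^4$ is nondegenerate. If its energy is $4\pi E$, its nullity is $2E+6$ in $S^3$. In $S^4$ the nullity is $8E$ in the superconformal case and $4E+8$ otherwise.
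\end{theorem}
\begin{proof}
The Jacobi fields of the quotient are the $\tau$-invariant elements of $\Jac(\Psi)$. By Corollary \ref{cor:spheres} and Theorem \ref{thm:twistor}, the Willmore graphs over $\Psi$ form a manifold with tangent space $\Jac(\Psi)$. The involution $v\mapsto v\circ\tau$ acts on this manifold, and its fixed set is a submanifold whose tangent space consists of the invariant Jacobi fields. This is nondegeneracy.

To find the nullity we use that the fixed space of an antilinear involution has half the real dimension. In particular, the invariant conformal vector fields of $\bb{P}^1$ form a space of dimension $3$.

Suppose that $\Psi$ is not superconformal, so that $X$ has $n=2E$ ends. Through $\dot\Phi$, the space $T$ consists of the rational maps $Y$, modulo constants, with $dY\cdot d\Phi=0$ and with poles only at the $p_j$, of order at most two and with second order coefficient in $\bb{C}a_j$. Since $\overline{\Phi\circ\tau}-\Phi$ is constant, $Y\mapsto\overline{Y\circ\tau}$ is an antilinear involution of $T$. It induces $u\mapsto u\circ\tau$ on $\mc{V}/\{c^\perp\}$. The fields $c^\perp$ and $u_c$ are all invariant. By Proposition \ref{prop:smooth} and \eqref{eq:splitting}, the nullity of the quotient is
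$$\big((m-2)n+3\big)-3+2m=2(m-2)E+2m.$$

Suppose that $\Psi$ is superconformal, with holomorphic lift $F$ of degree $d=2E$. As $\tau$ reverses the orientations of the tangent and normal planes, $F\circ\tau=\mathbf{j}\circ F$, where $\mathbf{j}:J\mapsto-J$ is the antiholomorphic involution of the twistor space over the identity of $S^4$. This induces an antilinear involution of $\mc{H}$, and the nullity of the quotient is $(4d+3)-3=8E$.
\end{proof}

Together with Example \ref{ex:minimal}, Corollary \ref{cor:spheres} and Theorem \ref{thm:twistor}, this proves Statements 1 and 2.

\begin{example}
The conformal group of $S^3$ has dimension $10$. Spheres of energy $16\pi$ have nullity $14$, and projective planes of energy $12\pi$ have nullity $12$. The remaining $4$ and $2$ parameters agree with the moduli found in \cite{br88}.
\end{example}

\section{The case $m\geq5$}\label{sec:higher}

In this last section we prove Statement 3. Let $\Psi_0$ be the compactification in $S^4$ of the complex curve
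\begin{equation}\label{eq:cubic}
X(z)=\Big(\frac1z,\ \frac1{z-1}+\frac1{z+1}\Big)\in\bb{C}^2=\bb{R}^4.
\end{equation}
Up to a translation, this is an immersion of the form \eqref{eq:X}, with three ends. Like every complex curve, it is superconformal. Its energy is $12\pi$.

\begin{theorem}
For every $m\geq5$, the Willmore sphere $\Psi_0:S^2\to S^4\subset S^m$ has a non-integrable Jacobi field.
\end{theorem}
\begin{proof}
Let $\Psi$ be a superconformal sphere of energy $12\pi$ in $S^4\subset S^m$. The linearization of \eqref{eq:EL} commutes with the isometries fixing $S^4$ pointwise. It is therefore the sum of the linearization in $S^4$ and of $m-4$ copies of a scalar elliptic operator $P_\Psi$. By Theorem \ref{thm:twistor}, the nullity in $S^m$ is
\begin{equation}\label{eq:nu}
24+(m-4)\,\nu(\Psi),\qquad\nu(\Psi)=\dim\ker P_\Psi.
\end{equation}

By Lemma \ref{lem:admissible}, $\nu(\Psi_0)$ is the dimension of the space of admissible functions with $\Delta^2u=0$ on the surface \eqref{eq:cubic}. This space contains $1$, $|X|^2$, and the real and imaginary parts of $1/(z-p)$ for $p=0,\pm1$. Hence $\nu(\Psi_0)\geq8$.

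Let $\Psi_1$ be the Veronese sphere. It is superconformal and minimal in $S^4$, with constant curvature $1/3$ and area $12\pi$. The eigenvalue $2$ of $-\Delta$ has multiplicity $5$, so Example \ref{ex:minimal} gives $\nu(\Psi_1)=6$. After a reflection, we may assume that both $\Psi_0$ and $\Psi_1$ have holomorphic twistor lifts, of degree $3$.

We now join the two spheres. Let $\mc{U}\subset\bb{C}^{16}$ be the open set of quadruples $F$ of binary cubic forms without common zero for which $\pi\circ[F]$ is an immersion. At a given point $z$, the jet $(F(z),F'(z))\in\bb{C}^8$ is a surjective linear function of $F$. The conditions fail at $z$ when $F(z)=0$ or $F'(z)$ lies in the quaternionic line of $F(z)$, and this has real codimension $4$. Letting $z$ vary, we find that the complement of $\mc{U}$ is semialgebraic of real codimension at least $2$. So $\mc{U}$ is connected, and a polynomial path in it gives superconformal spheres $\Psi_\e$, $0\leq\e\leq1$, from $\Psi_0$ to $\Psi_1$.

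The operators $P_{\Psi_\e}$ form an analytic family of Fredholm operators. The dimension of their kernel thus equals its minimum for all but finitely many $\e$. In particular $\nu(\Psi_\e)\leq6$ for small $\e>0$. By \eqref{eq:nu}, $\Psi_0$ is a limit of Willmore spheres of strictly smaller nullity in $S^m$. It is degenerate by Lemma \ref{lem:LS}(ii), and it has a non-integrable Jacobi field by Lemma \ref{lem:LS}(i).
\end{proof}

\end{document}
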